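# A short proof of the Soffer–Wu decomposition into a free wave and a localized part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soffer and Wu proved that in dimension $n\ge5$, an $H^1$-bounded solution of a Schrödinger equation with a localized interaction splits asymptotically into a free wave and a uniformly localized part. We give a short proof that uses only Duhamel's formula, the free dispersive estimate and a completion of the square. In a separate section we obtain the optimal weight, up to the endpoint, and recover their regularity theorem for the localized part.

## 1. Introduction

Write $U(t)=e^{it\Delta}$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $(f,g)=\int\bar fg$ and $\|f\|=\|f\|_{L^2(\mathbb R^n)}$.

**Theorem 1.** *Let $n\ge5$ and $\sigma>2$. Let $\psi\in C([0,\infty);L^2(\mathbb R^n))$ solve*
$$i\partial_t\psi+\Delta\psi=N$$
*in the sense of distributions in the region $|x|>1$. Assume that*
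$$\|\psi\|_{L^\infty_tH^1_x}+\|\langle x\rangle^\sigma N\|_{L^\infty_tL^2(|x|>1)}\le E<\infty .$$
*Then there are $\delta>0$, $\psi_+\in H^1$ and a function $\psi_{\rm loc}$ such that*
$$\lim_{t\to\infty}\|\psi(t)-U(t)\psi_+-\psi_{\rm loc}(t)\|=0,\qquad \sup_t\|\langle x\rangle^\delta\psi_{\rm loc}(t)\|\le C. \tag{1}$$
*Any positive $\delta<\min\{\frac12,\frac{\sigma-2}3\}$ will do, with $C=C(n,\sigma,\delta,E)$.*

With $N=\mathcal N(|\psi|,|x|,t)\psi$, this contains the main theorem of Soffer and Wu [SW, Theorem 1.1]. They assume in addition that the problem is radial, that $\mathcal N$ is real, that $N$ satisfies $L^q$ bounds, and that the bounds hold for negative times. Continuity in $L^2$ is automatic in their setting, because $\psi$ is bounded in $H^1$ and $\partial_t\psi$ is bounded in a negative Sobolev space.

### Previous work

Tao [T1, T2] constructed the radiation $\psi_+$ as the weak limit of $U(-t)\psi(t)$. For radial solutions with intercritical power-type nonlinearities and $n\ge5$, he proved that the remainder approaches a compact set in $H^1$ [T2]. That proof combines frequency localization and Strichartz estimates with the *double Duhamel trick*, which pairs the forward and backward Duhamel formulas (see also [CKSTT]). For defocusing powers with a compactly supported potential, he also proved that almost periodic radial solutions have mass $O(R^{4-n})$ in $|x|>R$ [T3, Proposition 3.1].

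The theorem for general time-dependent interactions is due to Soffer and Wu. Their proof, also outlined in the survey [S], is the only one I know. It splits the solution with the incoming and outgoing operators $\frac12(1\mp\tanh\frac{A-M}{R})$, where $A=-i(x\cdot\nabla+\frac n2)$. Starting from the propagation estimates of [HSS], it establishes high-energy, near-threshold, time-smoothing and weight-absorption estimates for these operators [SW, Lemmas 2.6–2.8]. It gives $\delta<\min\{\frac1{40},\frac{\sigma-2}{20}\}$.

### What is new

We keep Tao's definition of $\psi_+$, the double Duhamel pairing, and the cutoff near the origin used in [SW]. The new step is to put the weight $1-e^{ik\cdot x}$ into the pairing, as one does in probability when proving tightness through characteristic functions.

By Galilean invariance, a plane wave placed between two free propagators moves exactly onto the two source terms. The propagators then merge, and the dispersive estimate applies directly. We need no incoming/outgoing decomposition, frequency decomposition, stationary phase, or propagation, smoothing or Strichartz estimate.

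Section 2 is the complete proof of Theorem 1. Section 3, which is not needed for it, finds the optimal range of $\delta$ and also proves the second theorem of [SW].

## 2. Proof of Theorem 1

For $0<\gamma<n/2$, put $\frac1p=\frac12+\frac\gamma n$ and $X=L^2\cap L^p$. The standard dispersive estimate $\|U(T)g\|_{L^{p'}}\lesssim|T|^{-\gamma}\|g\|_{L^p}$ and unitarity give
$$|(f,U(T)g)|\lesssim\langle T\rangle^{-\gamma}\|f\|_X\|g\|_X. \tag{2}$$
Hölder's inequality gives
$$\|f\|_X\lesssim\|\langle x\rangle^\mu f\|\qquad(\mu>\gamma). \tag{3}$$

**Lemma.** *Let $a,b>0$, $T=a+b$, $\tau=ab/T$ and $k\in\mathbb R^n$. Then*
$$U(a)\,e^{ik\cdot x}\,U(b)=e^{-i\tau|k|^2}\,e^{i\frac bTk\cdot x}\,U(T)\,e^{i\frac aTk\cdot x}. \tag{4}$$
*Consequently, for $0<\beta\le\frac12$,*
$$\big|\big(f,U(a)(1-e^{ik\cdot x})U(b)g\big)\big|\lesssim|k|^{2\beta}\langle T\rangle^{\beta-\gamma}\,\|\langle x\rangle^{2\beta}f\|_X\,\|\langle x\rangle^{2\beta}g\|_X. \tag{5}$$

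*Proof.* Both sides of (4) move the frequency $\xi$ to $\xi+k$. The phases they attach agree, because
$$b|\xi|^2+a|\xi+k|^2=T\,|\xi+\tfrac aTk|^2+\tau|k|^2 .$$

Put $f_1=e^{i\tau|k|^2-i\frac bTk\cdot x}f$ and $g_1=e^{i\frac aTk\cdot x}g$. By (4), the pairing in (5) equals
$$(f,U(T)g)-(f_1,U(T)g_1)=(f-f_1,U(T)g)+(f_1,U(T)(g-g_1)).$$
Since $\tau\le T$ and $|1-e^{i\theta}|\le2|\theta|^s$ for $0<s\le1$,
$$|f-f_1|\le2|k|^{2\beta}(T^\beta+|x|^{2\beta})|f|,\qquad|g-g_1|\le2|k|^{2\beta}|x|^{2\beta}|g|.$$
Now apply (2). ∎

Given $\delta$ as in the theorem, choose $\beta$ and then $\gamma$ with
$$\delta<\beta<\min\{\tfrac12,\tfrac{\sigma-2}3\},\qquad2+\beta<\gamma<\min\{\tfrac n2,\sigma-2\beta\}.$$
This is where $n\ge5$ and $\sigma>2$ are used.

**Step 1: cut out the origin.** Let $\chi$ be smooth, with $\chi=0$ for $|x|\le2$ and $\chi=1$ for $|x|\ge3$. Then $u=\chi\psi$ solves
$$i\partial_tu+\Delta u=F:=\chi N+2\nabla\chi\cdot\nabla\psi+(\Delta\chi)\psi$$
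on all of $\mathbb R^n$, and $\|\langle x\rangle^\sigma F(t)\|\lesssim1$ for almost every $t$. By (3),
$$\|\langle x\rangle^{2\beta}F(t)\|_X\lesssim1. \tag{6}$$

**Step 2: two Duhamel formulas.** For $h\in X$, the quantity
$$(h,U(-t)u(t))=(h,u(0))-i\int_0^t(h,U(-s)F(s))\,ds$$
converges as $t\to\infty$, by (2). Since $U(-t)u(t)$ is bounded in $H^1$ and $X$ is dense in $L^2$, it follows that $U(-t)u(t)$ converges weakly to some $\psi_+\in H^1$. Duhamel's formula then gives
$$\begin{aligned}
v(t)&:=u(t)-U(t)\psi_+=i\int_0^\infty U(-a)F(t+a)\,da,\\
\tilde v(t)&:=u(t)-U(t)u(0)=-i\int_0^tU(b)F(t-b)\,db,
\end{aligned} \tag{7}$$
where the first integral converges weakly in $L^2$.

**Step 3: pair them.** By (7), (5) and (6), uniformly in $t$,
$$\big|\big(v(t),(1-e^{ik\cdot x})\tilde v(t)\big)\big|\lesssim|k|^{2\beta}\int_0^\infty\!\!\int_0^\infty\langle a+b\rangle^{\beta-\gamma}\,da\,db\lesssim|k|^{2\beta},$$
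because $\gamma-\beta>2$. Replace $k$ by $k/R$ and average over $k$ with the standard Gaussian measure. With $\Gamma_R=e^{-|x|^2/(2R^2)}$, this gives
$$\big|\big(v(t),(1-\Gamma_R)\tilde v(t)\big)\big|\lesssim R^{-2\beta}. \tag{8}$$

**Step 4: replace $\tilde v$ by $v$.** We have $v(t)-\tilde v(t)=U(t)h$ with $h=u(0)-\psi_+$. For fixed $R$, as $t\to\infty$,
$$\big(v(t),(1-\Gamma_R)U(t)h\big)=(U(-t)v(t),h)-(\Gamma_Rv(t),U(t)h)\longrightarrow0 .$$
Indeed, the first term tends to zero by the definition of $\psi_+$. In the second, $\Gamma_Rv(t)$ is bounded in $X$ by (3). So that term tends to zero by (2) if $h\in X$, and by density for every $h\in L^2$.

Since $1-\Gamma_R$ is nonnegative, and at least $1-e^{-1/2}$ for $|x|>R$, estimate (8) yields
$$\limsup_{t\to\infty}\|v(t)\|_{L^2(|x|>R)}\lesssim R^{-\beta}. \tag{9}$$

**Step 5: truncate.** By (9), there are times $t_1<t_2<\cdots\to\infty$ such that $\|v(t)\|_{L^2(|x|>2^j)}\lesssim2^{-j\beta}$ for all $t\ge t_j$. Put $w(t)=0$ for $t<t_1$, and
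$$w(t)=\mathbf 1_{|x|\le2^j}\,v(t)\qquad(t_j\le t<t_{j+1}).$$
For $t_j\le t<t_{j+1}$ we then have
$$\|v(t)-w(t)\|\lesssim2^{-j\beta},\qquad\|\langle x\rangle^\delta w(t)\|\lesssim\|v(t)\|+\sum_{1\le l<j}2^{l(\delta-\beta)}\lesssim1 .$$
Thus $\psi_{\rm loc}=(1-\chi)\psi+w$ satisfies (1). ∎

**Remark.** The hypothesis on $N$ was used only to obtain (6) for some $0<\beta\le\frac12$ and $2+\beta<\gamma<\frac n2$. Hence (1) also holds, for some $\delta>0$, for every $H^1$-bounded radial solution with $|N|\lesssim|\psi|^{1+r}$ and $r>4/n$.

To see this, choose $4/n<r_0<\min\{r,1\}$ and $\gamma=nr_0/2$, so that $p=2/(1+r_0)$. Strauss's radial inequality $|\psi|\lesssim|x|^{-(n-1)/2}\|\psi\|_{H^1}$ [St] shows that $\langle x\rangle^{2\beta}|N|\lesssim|\psi|^{1+r_0}$ on $|x|>1$ when $\beta$ is small. The right side is bounded in $L^2\cap L^p$ there. This includes the powers close to $4/n$ that are left aside in [SW, Remark 1].

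## 3. The optimal weight and regularity

**Theorem 2.** *Assume the hypotheses of Theorem 1, and put $\delta_*=\min\{\sigma,\frac n2\}-2$.*

*(a) Conclusion (1) holds for every $0<\delta<\delta_*$, with $\psi_{\rm loc}$ continuous in time with values in $L^2$. For every $\delta>\delta_*$ it can fail.*

*(b) Suppose also that the equation and the bound on $N$ hold on all of $\mathbb R^n$. Suppose that $\|N(t)-G(t)\|\to0$ for some $G$ with $\sup_t\|\langle x\rangle^6G(t)\|_{H^{3/2}}\le E$. Then $\psi_{\rm loc}$ in (a) can be chosen so that also*
$$\sup_t\sum_{|\alpha|\le2}\|\langle x\rangle^{|\alpha|}\partial^\alpha\psi_{\rm loc}(t)\|\le C. \tag{10}$$
*In particular, $\sup_t\|A^2\psi_{\rm loc}(t)\|\lesssim1$.*

This contains [SW, Theorem 1.2], which asserts (1), the bound on $A^2\psi_{\rm loc}$, and that some $\delta>1$ is allowed when $n\ge45$ and $\sigma>n/2$. To check the hypotheses, take $G=\mathcal N(|\psi_D|,|x|,t)\psi_D$, where $\psi_D=\psi-U(t)\psi(0)$.

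- Their Assumption 1.1 gives the bound on $N$ on all of $\mathbb R^n$, with $\sigma>6$.
- Their Assumption 1.3 bounds $\|N-G\|$ by positive powers of $\|\langle x\rangle^{-\sigma'}U(t)\psi(0)\|$, with $\sigma'>0$. This tends to zero by (11) below and density.
- Their Assumption 1.4 is the bound on $G$.

We therefore obtain $\delta>1$ already for $n\ge7$.

The proof uses the splitting of the source into near and far parts from [T3, Proposition 3.1]. Identity (4) replaces the oscillatory integral estimate used there.

*Proof.* Fix $\gamma$ with $2+\delta<\gamma<\min\{\sigma,n/2\}$. In case (b), run Section 2 with $\chi\equiv1$, so that $F=N$. We will use the following consequence of (2) and (3):
$$\|\langle x\rangle^{-\mu}U(s)\langle x\rangle^{-\mu}\|_{L^2\to L^2}\lesssim\langle s\rangle^{-\nu}\qquad(0<\nu<\min\{\mu,n/2\}). \tag{11}$$

**Reduction to limit points.** By (9), the $H^1$ bound and Rellich's theorem, every sequence of times tending to infinity has a subsequence along which $v(t_j)\to w$ in $L^2$.

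It suffices to prove the desired weighted bounds, with a fixed constant, for all such limits $w$. Those bounds define a closed convex set $\mathcal K\subset L^2$, and it then follows that $\operatorname{dist}(v(t),\mathcal K)\to0$. We take $\psi_{\rm loc}=(1-\chi)\psi+\Pi v$, where $\Pi$ is the nearest-point projection onto $\mathcal K$, which is continuous.

Extend $F$ by zero to negative times. Along a further subsequence, $F(t_j+\cdot)$ converges weak-$*$ in $L^\infty(\mathbb R;\langle x\rangle^{-\sigma}L^2)$ to some $H$. Test (7) against $C_c^\infty$ functions, and use (11) and $v-\tilde v\rightharpoonup0$. This gives
$$w=D_+H=D_-H,\qquad D_\pm H:=i\int_0^{\pm\infty}U(-s)H(s)\,ds.$$
By (11), these integrals converge absolutely in $L^2_{\rm loc}$.

**Local regularity in case (b).** Here $\|\langle x\rangle^6H(s)\|_{H^{3/2}}\le E$ for almost every $s$, by weak lower semicontinuity. Put $\omega=\langle x\rangle^{-3/2}$ and $m(s)=\min\{|s|^{-1/2},|s|^{-5/4}\}$, which is integrable. We claim that
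$$\|\omega\,\partial^\alpha U(s)h\|\lesssim m(s)\|\omega^{-1}h\|_{H^{3/2}}\qquad(|\alpha|\le2). \tag{12}$$

For $\alpha=0$ this follows from (11). Otherwise, consider $S=\omega\,\partial_jU(s)\,\omega$. The identity $2is\,\partial_jU(s)=U(s)x_j-x_jU(s)$ and (11) with $\mu=\frac12$ give
$$\|S\|_{L^2\to L^2}\lesssim|s|^{-1}\langle s\rangle^{-1/4}.$$
Also $\|S\|_{H^1\to L^2}\lesssim1$. Interpolating when $|s|\le1$, we get $\|S\|_{H^{1/2}\to L^2}\lesssim m(s)$. Applying this to $\omega^{-1}h$ and $\omega^{-1}\partial_lh$ proves (12).

Thus in case (b) the integrals $D_\pm H$ converge absolutely in $H^2_{\rm loc}$, and $\|w\|_{H^2(|x|<3)}\lesssim1$.

**Splitting the source.** Fix a real $\phi\in C_c^\infty(\{|x|>1\})$ equal to $1$ on $2\le|x|\le4$. Fix $\eta\in C_c^\infty(\{|x|<1\})$ equal to $1$ on $|x|\le\frac12$. Take $\alpha=0$ in case (a) and $|\alpha|\le2$ in case (b). For $R\ge1$, put $\phi_R=\phi(x/R)$ and
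$$H_1=\eta(x/R)H,\quad H_2=H-H_1,\quad f_\pm=\phi_R\,\partial^\alpha D_\pm H_1,\quad g_\pm=\phi_R\,\partial^\alpha D_\pm H_2 .$$
Then $\phi_R\partial^\alpha w=f_++g_+=f_-+g_-$, so
$$\|f_++f_-\|^2=4\operatorname{Re}(f_+,f_-)+\|g_+-g_-\|^2.$$
Averaging the two expressions for $\phi_R\partial^\alpha w$, we obtain
$$\|\phi_R\partial^\alpha w\|\le|(f_+,f_-)|^{1/2}+\|g_+\|+\|g_-\|. \tag{13}$$

**The near part.** Integrate (4) against the Fourier transform of $\phi_R^2$. This shows that $U(a)\phi_R^2U(b)$ has the kernel
$$K(x,y)=(4\pi iT)^{-n/2}e^{i|x-y|^2/(4T)}\,\big(U(\tau)\phi_R^2\big)(z),\qquad z=\frac{bx+ay}T .$$

First let $R=1$ and $|x|,|y|\le1$. Then $|z|\le1$, so $\phi$ vanishes near $z$. All derivatives of $(U(\tau)\phi^2)(z)$ in $\tau$ and $z$ are bounded, and at these points $z$ they vanish when $\tau=0$. By Taylor's formula they are $O(\min\{1,\tau^l\})$ for every $l$. As $\tau\le T$, every $(x,y)$-derivative of $K$ is $O((1+T)^{-n/2})$. Rescaling gives
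$$|\partial_x^\alpha\partial_y^\alpha K(x,y)|\lesssim R^{-n-2|\alpha|}(1+T/R^2)^{-n/2}\qquad(|x|,|y|\le R).$$

Cauchy–Schwarz gives $\|H_1(s)\|_{L^1}\lesssim R^{n/2-\gamma}$. Since $n>4$, we conclude that
$$|(f_+,f_-)|\lesssim R^{-2\gamma-2|\alpha|}\int_0^\infty\!\!\int_0^\infty\Big(1+\frac{a+b}{R^2}\Big)^{-n/2}da\,db\lesssim R^{2(2-\gamma-|\alpha|)}. \tag{14}$$

**The far part.** We have $\|H_2(s)\|\lesssim R^{-\gamma}$ and $\|H_2(s)\|_{L^p}\lesssim1$. Unitarity, Hölder's inequality and the dispersive estimate give
$$\|\phi_RU(-s)H_2(s)\|\lesssim\min\{R^{-\gamma},R^\gamma|s|^{-\gamma}\}.$$
For $\alpha=0$ it follows that $\|g_\pm\|\lesssim R^{2-\gamma}$. By (13) and (14), $\|\phi_Rw\|\lesssim R^{2-\gamma}$. Summing over $R=2^j$ gives $\|\langle x\rangle^\delta w\|\lesssim1$.

In case (b), $|\phi_R|\lesssim R^{3/2}\omega$ and $\|\omega^{-1}H_2(s)\|_{H^{3/2}}\lesssim R^{-9/2}$. So (12) gives $\|g_\pm\|\lesssim R^{-3}$ for $|\alpha|\le2$. By (13) and (14),
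$$R^{|\alpha|}\|\phi_R\partial^\alpha w\|\lesssim R^{2-\gamma}+R^{-1}.$$
Summing over $R=2^j$ and adding the local bound gives the estimate in (10) for $w$.

**Optimality.** Let $Q>0$ be smooth and radial, with $Q=|x|^{-\kappa}$ for $|x|\ge1$, where $\kappa>n/2$. Then $\psi(t)=Q$ is a stationary $H^1$ solution for the real potential $\mathcal N=\Delta Q/Q$, and
$$N=\kappa(\kappa+2-n)|x|^{-\kappa-2}\qquad(|x|>1).$$
The hypotheses of Theorem 1 hold if $\kappa=n-2$ or if $\kappa>\frac n2+\sigma-2$.

If (1) holds, then $\psi_{\rm loc}(t)\rightharpoonup Q$, because free waves tend weakly to zero. Hence $\langle x\rangle^\delta Q\in L^2$, which means $\delta<\kappa-\frac n2$. The choice $\kappa=n-2$ rules out $\delta\ge\frac n2-2$. The choice $\kappa=\frac n2+\delta$ rules out $\delta>\sigma-2$. ∎
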